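\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Multicommodity flow in polynomial time\\ without Graver bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemmecke, Onn and Weismantel proved that integer multicommodity flow with
convex costs is solvable in polynomial time over a fixed digraph, and over
bipartite digraphs with fixed numbers of suppliers and commodities. We give
a short, self-contained proof of both theorems. A dimension count replaces
the theory of Graver bases, and one scaling loop, started at zero, replaces
both iterative augmentation and the search for a feasible flow.
\end{abstract}

\section{Introduction}

In the integer multicommodity transshipment problem, $l$ commodities share
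a digraph $G$ with $s$ vertices, $t$ edges and incidence matrix $D$.
Commodity $k$ has prescribed net outflows $d^k\in\Z^s$, and the edges have
joint capacities $u\in\Z_+^t$. Writing $x^k\in\Z^t$ for the flow of
commodity $k$, we call $x=(x^1,\dots,x^l)$ feasible if
\begin{equation}\label{eq:flow}
Dx^k=d^k\ \text{ and }\ x^k\geq0\ \text{ for all }k,
\qquad \sum_{k=1}^l x^k\leq u .
\end{equation}
The task is to find a feasible $x$ that minimizes
\begin{equation}\label{eq:cost}
F(x)=\sum_{e=1}^t\Bigl(f_e\Bigl(\sum_{k=1}^l x^k_e\Bigr)
+\sum_{k=1}^l g^k_e(x^k_e)\Bigr),
\end{equation}
where the functions $f_e,g^k_e:\Z\to\R$ are convex, that is, have
nondecreasing increments.

Costs are accessed through a \emph{comparison oracle}, which tells whether
$F(x)\leq F(y)$ for given integer vectors $x,y$. The proofs in \cite{HOW}
also rely on comparisons of the total cost, and evaluation oracles for the
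summands supply them. (Comparing each summand only with itself cannot
suffice: rescaling one summand may move the optimum without changing any
answer.)

Feasibility alone is NP-complete, even for two commodities over bipartite
digraphs, and even over the digraphs $K_{3,n}$ when $l$ varies; see
\cite{DO,HOW}. Hemmecke, Onn and Weismantel \cite{HOW} identified two
tractable cases, which we prove again here. In the first, the number of
commodities is part of the input. Full statements appear in
Section~\ref{sec:flows}.

\begin{theorem}\label{thm:transshipment}
Over a fixed digraph, convex transshipment with any number of commodities
has a polynomial time algorithm.
\end{theorem}

Only finitely many digraphs without parallel edges have $s$ vertices, so
this gives the following.

\begin{corollary}
The same holds when only the number of vertices of the digraph is fixed.
\end{corollary}

In the second case the digraph is bipartite, with suppliers on one side and
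consumers on the other, and each commodity has its own volume per unit.

\begin{theorem}\label{thm:transportation}
When the commodities, their volumes and the number of suppliers are fixed,
convex transportation with any number of consumers has a polynomial time
algorithm.
\end{theorem}

Our algorithm is as follows. Turn the constraints into penalties. Among
bounded vectors whose entries are multiples of a huge number $\delta$, the
zero vector is optimal, being the only one. Now halve $\delta$ repeatedly,
and each time reoptimize near the current point by dynamic programming.
What needs proof is that a small neighborhood suffices, and this comes down
to one fact of linear algebra: if $r$ rows link the blocks of a problem,
then each extreme ray of the relevant cones meets at most $r+1$ blocks.
We obtain slightly more than \cite{HOW}: the costs may be real valued, and
the running time does not depend on their magnitude.

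Section~\ref{sec:nfold} recalls the earlier proofs and then gives ours, in
the setting of $n$-fold programs. Section~\ref{sec:flows} reads off the two
theorems, and Section~\ref{sec:discussion} comments on running time and on
unbounded variables.

\section{$N$-fold integer programming}\label{sec:nfold}

\subsection{Background}

Split a vector of length $N=nt$ into $n$ \emph{bricks} of length $t$,
writing $x=(x^1,\dots,x^n)$. We call an integer matrix $M$ with $N$ columns
an \emph{$(r,t)$-block matrix} if every row after the first $r$ has all its
nonzero entries in a single brick. The first $r$ rows are the
\emph{linking} rows, and the others are \emph{local}. The $n$-fold matrices
of \cite{DHOW} are the examples in which all bricks have the same
coefficients.

The proof in \cite{HOW} rests on two earlier results. The Graver basis of
an $n$-fold matrix can be computed in polynomial time \cite{DHOW}, by the
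stabilization theorem of \cite{SS,HoS}, and augmentation along a Graver
basis reaches a separable convex minimum in polynomially many steps
\cite{HOW2}. Later proofs are more direct and give much faster algorithms;
see the survey \cite{Kou}. The most streamlined one known to us, in
\cite{EHK} and \cite[Section~2]{E+}, bounds Graver elements by two
applications of the Steinitz lemma, decomposes solutions by an integer
Carath\'eodory theorem, finds augmenting steps by dynamic programming,
proves that these steps converge geometrically, and solves an auxiliary
program for a feasible start. The scaling algorithms of \cite{E+,HKLV} can
avoid the convergence analysis, but they too need the Graver bound and the
feasible start. The recent algorithm of \cite{Lig} calls \cite{HKLV} as a
subroutine.

Of these ingredients we keep only scaling and dynamic programming. The
scaling scheme and the exchange argument of Lemma~\ref{lem:proximity} are
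due to Hochbaum and Shanthikumar \cite{HS}, following Cook, Gerards,
Schrijver and Tardos \cite{CGST}. Their estimates involve the largest
subdeterminant, which for block matrices can be exponential in $n$.
Hemmecke, K\"oppe and Weismantel \cite{HKW} remarked that a bound on
circuits is enough, and derived one from the Graver basis. Our point is
that such a bound has a direct proof of a few lines
(Lemma~\ref{lem:rays}), after which Graver bases are not needed at all.
The dimension count in that proof is the one behind the Shapley--Folkman
lemma; compare the use of vertices of block-structured linear programs in
\cite{C+}. The dynamic program is of the kind used in \cite{Pap,HOR}, and
exact penalties are standard.

Apart from Cramer's rule, the proof quotes only the following textbook
fact, due to Minkowski and Carath\'eodory \cite[Chapters 7 and 8]{Sch}.
\begin{quote}
Let $C\subseteq\R^N$ be a cone that is defined by finitely many homogeneous
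linear inequalities and contains no line. Every point of $C$ is a
nonnegative combination of at most $N$ \emph{extreme} vectors. These are
the nonzero $w\in C$ such that the inequalities tight at $w$, read as
equations, have solution space $\R w$.
\end{quote}

\subsection{Generalized $n$-fold programs by scaling}

Let $M$ be an $(r,t)$-block matrix with rows $M_i$ and with entries of
absolute value at most $\Delta$. Let $L$ be its submatrix of linking rows.
A \emph{convex sum over $M$} is a function
\[
F(x)=\sum_i f_i(M_ix),\qquad f_i:\Z\to\R\ \text{ convex}.
\]
We assume that the unit vectors are among the rows of $M$, since they can
be appended as local rows with $f_i=0$. Put
\[
q:=(r+1)t,\qquad K:=q!\,\Delta^q ,
\]
and note that $K$ does not depend on $n$. For $h\in\R^N$, let $C(h)$ be the
cone of all $w\in\R^N$ such that $M_iw\geq0$ whenever $M_ih\geq0$, and
$M_iw\leq0$ whenever $M_ih\leq0$.

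\begin{lemma}\label{lem:rays}
Every $h\in\R^N$ can be written as $h=\sum_{j=1}^N\lambda_jw_j$ with real
$\lambda_j\geq0$ and integer vectors $w_j\in C(h)$ satisfying
$\|w_j\|_\infty\leq K$.
\end{lemma}

\begin{proof}
The cone $C(h)$ contains $h$ and lies in an orthant. So it suffices to show
that every extreme vector $w$ of $C(h)$ has a positive multiple that is
integer and has norm at most $K$.

The rows of $M$ that vanish on $w$ form a homogeneous system with solution
space $\R w$. Delete the linking rows from this system. The solution space
now has dimension at most $r+1$. As the remaining rows are local, it
contains each of the vectors $(0,\dots,0,w^k,0,\dots,0)$, and the nonzero
ones among these are linearly independent. Hence $w$ has at most $r+1$
nonzero bricks, and so at most $q$ nonzero entries.

Restrict the original system to the columns of these entries. Its solution
space is still a line. By Cramer's rule, this line is spanned by an integer
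vector whose entries are, up to sign, minors of $M$ of order less than $q$.
Such minors are at most $K$ in absolute value.
\end{proof}

The next lemma says that an optimum need not move far when the grid is
refined. Fix an integer $U\geq1$. For a positive integer $\delta$, let
$B_\delta:=\delta\Z^N\cap[-U,U]^N$.

\begin{lemma}\label{lem:proximity}
If $x$ minimizes a convex sum $F$ on $B_{2\delta}$, then some minimizer $y$
of $F$ on $B_\delta$ satisfies $\|y-x\|_\infty\leq2NK\delta$.
\end{lemma}

\begin{proof}
Take any minimizer $z$ on $B_\delta$, and write $z-x=\sum_j\lambda_jw_j$ as
in Lemma~\ref{lem:rays}. Round each $\lambda_j$ down to a multiple $\mu_j$
of $2\delta$, and put $p:=\sum_j\mu_jw_j\in2\delta\Z^N$. Both $p$ and
$z-x-p$ lie in $C(z-x)$. So, for each $i$, the numbers $M_i(x+p)$ and
$M_i(z-p)$ lie between $M_ix$ and $M_iz$, and their sum is $M_ix+M_iz$.
Convexity of the $f_i$ gives
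\begin{equation}\label{eq:exchange}
F(x+p)+F(z-p)\leq F(x)+F(z),
\end{equation}
and the unit rows show that $x+p\in B_{2\delta}$ and $z-p\in B_\delta$.
Thus $F(x+p)\geq F(x)$, and therefore $F(z-p)\leq F(z)$. So $y:=z-p$ is a
minimizer on $B_\delta$, and $y-x=\sum_j(\lambda_j-\mu_j)w_j$ has norm at
most $2NK\delta$.
\end{proof}

A neighborhood of $x$ has exponentially many points, but it can be searched
one brick at a time.

\begin{lemma}\label{lem:dp}
Let $X=X_1\times\dots\times X_n$, where each $X_k\subset\Z^t$ is nonempty
and has at most $R$ elements. Suppose that $Ly$ takes at most $Q$ values
for $y\in X$. Then a convex sum $F$ can be minimized on $X$ by generating
at most $nQR$ points of $X$ and making at most $nQR$ comparisons among
them.
\end{lemma}

\begin{proof}
Start with a list holding one point $x\in X$. In step $k=1,\dots,n$,
generate all points obtained from a list member by replacing its $k$-th
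brick with an element of $X_k$. For each value of $Ly$ that occurs, keep
one cheapest point $y$; these form the new list. Finally, return a cheapest
member of the last list. Each step generates at most $QR$ points, and each
comparison discards one.

We claim that after step $k$ some minimizer agrees with a list member in
its first $k$ bricks; the case $k=n$ proves the lemma. The claim is trivial
for $k=0$. If it holds for $k-1$ with minimizer $z$, then step $k$
generates $y=(z^1,\dots,z^k,x^{k+1},\dots,x^n)$, and keeps some $y'$ with
$Ly'=Ly$ and $F(y')\leq F(y)$. The point $z':=z+y'-y$ is $z$ with its first
$k$ bricks replaced by those of $y'$, so $z'\in X$, and $Lz'=Lz$. Since $F$
is a function of the linking rows plus a sum of functions of single bricks,
$F(z')-F(z)=F(y')-F(y)\leq0$. So $z'$ is a minimizer too.
\end{proof}

We can now solve the general problem. Here $\langle\cdot\rangle$ denotes
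binary encoding length, and to solve a program means to find an optimal
point or to report that no feasible point exists.

\begin{theorem}\label{thm:general}
Fix $r$ and $t$. Given an $(r,t)$-block matrix $M$ with entries bounded by
$\Delta$, an integer $U\geq1$, bounds $a_i\in\Z\cup\{-\infty\}$ and
$b_i\in\Z\cup\{+\infty\}$, and a comparison oracle for a convex sum $F$
over $M$, one can solve
\[
\min\{F(x)\ :\ x\in\Z^{nt},\ a\leq Mx\leq b,\ \|x\|_\infty\leq U\}
\]
in time polynomial in $\Delta$ and $\langle M,a,b,U\rangle$. For fixed
$\Delta$, the number of oracle calls is $O(n^{2r+t+1}\log 2U)$.
\end{theorem}

\begin{proof}
The total violation
\[
P(x):=\sum_i\bigl(\max\{a_i-M_ix,0\}+\max\{M_ix-b_i,0\}\bigr)
\]
is an integer valued convex sum over $M$. Choose
$\omega>\max_{B_1}F-\min_{B_1}F$. Then $H:=F+\omega P$ is a convex sum over
$M$ that orders the points of $B_1$ first by $P$ and then by $F$. So we can
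compare values of $H$ without knowing $\omega$. A minimizer $x$ of $H$ on
$B_1$ is optimal for the program if $P(x)=0$, and otherwise the program is
infeasible.

Let $\delta_0$ be the largest power of two not exceeding $U$. Then $x:=0$
is the only point of $B_{2\delta_0}$. For
$\delta=\delta_0,\delta_0/2,\dots,1$, use Lemma~\ref{lem:dp} to replace $x$
with a minimizer of $H$ on the product set
\[
X:=\{y\in B_\delta\ :\ \|y-x\|_\infty\leq2NK\delta\}.
\]
By Lemma~\ref{lem:proximity} and induction, the new point minimizes $H$ on
$B_\delta$. So the last point minimizes $H$ on $B_1$.

For $y\in X$, the vector $(y-x)/\delta$ is integer and has norm at most
$2NK$. We may therefore take $R=(4NK+1)^t$ and $Q=(4N^2K\Delta+1)^r$ in
Lemma~\ref{lem:dp}. Both are polynomial in $n$ and $\Delta$, there are
$\lfloor\log_2U\rfloor+1$ rounds, and all generated points lie in $B_1$.
This gives the stated bounds.
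\end{proof}

\section{Multicommodity flows}\label{sec:flows}

\subsection{Many-commodity transshipment}

Here each commodity is a brick.

\medskip\noindent
{\bf Theorem \ref{thm:transshipment}.}
{\em Fix a digraph $G$. Given $l$, demands $d^1,\dots,d^l$, capacities $u$
and a comparison oracle for the convex cost \eqref{eq:cost}, one can
minimize this cost over the integer solutions of \eqref{eq:flow}, or report
that there are none, in time polynomial in $l$ and
$\langle d^1,\dots,d^l,u\rangle$.}

\begin{proof}
Let the bricks be $x^1,\dots,x^l\in\Z^t$. Take the $t$ total flows
$\sum_kx^k_e$ as linking rows, and the entries of $Dx^k$ and of $x^k$ as
local rows. This is a $(t,t)$-block matrix $M$ with $\Delta=1$. The
constraints \eqref{eq:flow} are bounds on $Mx$, and the cost
\eqref{eq:cost} is a convex sum over $M$. Every feasible $x$ has norm at
most $U:=\max\{1,\|u\|_\infty\}$. Apply Theorem~\ref{thm:general}.
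\end{proof}

\subsection{Multicommodity transportation}

Here each consumer is a brick. There are $m$ suppliers and $n$ consumers.
Supplier $i$ holds $s^i_k\in\Z_+$ units of commodity $k$, and consumer $j$
requires $c^j_k\in\Z_+$ units. A unit of commodity $k$ has volume
$v_k\in\Z_+$, and edge $(i,j)$ can carry volume $u_{i,j}\in\Z_+$. With
$x^j_{i,k}$ the amount of commodity $k$ sent from $i$ to $j$, the
constraints are
\begin{equation}\label{eq:transport}
\sum_jx^j_{i,k}=s^i_k,\qquad \sum_ix^j_{i,k}=c^j_k,\qquad
\sum_kv_kx^j_{i,k}\leq u_{i,j},\qquad x^j_{i,k}\geq0 .
\end{equation}
The cost, with convex $f_{i,j},g^j_{i,k}:\Z\to\R$, is
\begin{equation}\label{eq:tcost}
F(x)=\sum_{i,j}\Bigl(f_{i,j}\Bigl(\sum_kv_kx^j_{i,k}\Bigr)
+\sum_kg^j_{i,k}(x^j_{i,k})\Bigr).
\end{equation}

\medskip\noindent
{\bf Theorem \ref{thm:transportation}.}
{\em Fix $l$, $m$ and the volumes $v_k$. Given $n$, the data $s,c,u$ and a
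comparison oracle for the convex cost \eqref{eq:tcost}, one can minimize
this cost over the integer solutions of \eqref{eq:transport}, or report
that there are none, in time polynomial in $n$ and
$\langle s,c,u\rangle$.}

\begin{proof}
Let the bricks be $x^j=(x^j_{i,k})_{i,k}\in\Z^{ml}$, and let the rows of
$M$ be the left-hand sides in \eqref{eq:transport}. Only the $ml$ supply
rows involve more than one brick, so $M$ is an $(ml,ml)$-block matrix with
$\Delta=\max\{1,v_1,\dots,v_l\}$. The cost \eqref{eq:tcost} is a convex sum
over $M$, and every feasible $x$ has norm at most
$U:=\max\{1,\|s\|_\infty\}$. Apply Theorem~\ref{thm:general}.
\end{proof}

An edge missing from the bipartite digraph is handled by giving its
variables the upper bound $0$.

\section{Discussion}\label{sec:discussion}

For a digraph with $t$ edges, our algorithm makes $O(l^{3t+1}\log2U)$
comparisons. In \cite{HOW} the exponent of $l$ involves the Graver
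complexity of the digraph, which for $K_{3,n}$ is exponential in $n$
\cite{BO}. The difference arises because Lemma~\ref{lem:rays} allows real
coefficients. Generating the integer points of a cone with integer
coefficients may require vectors with very many nonzero bricks, whereas we
only generate the cone, and leave the rounding error to the dynamic
program. The price is a running time inferior to those of
\cite{HOR,EHK,E+,HKLV}, where the exponent of $n$ is an absolute constant.

Theorem~\ref{thm:general} contains the generalized $n$-fold theorem
\cite[Theorem~2.9]{HOW} when the variables are bounded, which is all that
flows require. For completeness we deduce the unbounded case as well. There
$F$ is integer valued, $|F|\leq\hat F$ on the feasible set
$S=\{x\in\Z^N:a\leq Mx\leq b\}$, and the running time may be polynomial in
$\log\hat F$, although $\hat F$ is not given. One can compute in polynomial
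time an integer $U_0\geq NK$ such that $S$, if nonempty, has a point of
norm at most $U_0$ \cite[Section~17.1]{Sch}. Apply
Theorem~\ref{thm:general} with $U=U_0,2U_0,4U_0,\dots$. Report
infeasibility if the first run does, and otherwise stop when doubling
brings no improvement.

To analyze this, take $x,z\in S$ and write $z-x=\sum_j\lambda_jw_j$ as in
Lemma~\ref{lem:rays}, omitting zero vectors. If $p=\mu w_j$ with an integer
$1\leq\mu\leq\lambda_j$, then $x+p$ and $z-p$ lie in $S$ and satisfy
\eqref{eq:exchange}. We use this twice.

First let $x$ be nonoptimal, and let $z$ be an $\ell_1$-nearest point of
$S$ that is better than $x$. If some $\lambda_j>1$, then $x+w_j$ and
$z-w_j$ are both nearer to $x$, and by \eqref{eq:exchange} one of them is
better than $x$, a contradiction. Hence $\|z-x\|_\infty\leq NK\leq U$, so
the procedure stops only at an optimum.

Next let $\|x\|_\infty\leq U_0$, and let $z$ be an optimum $\ell_1$-nearest
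to $x$. If $\lambda_j\geq1$, then $F(z-w_j)\geq F(z)+1$, and so
$F(z-\lfloor\lambda_j\rfloor w_j)\geq F(z)+\lfloor\lambda_j\rfloor$ by
convexity. Hence every $\lambda_j<2\hat F+1$, so
$\|z\|_\infty\leq(2\hat F+2)U_0$, and the procedure stops after
$O(\log(\hat F+2))$ doublings.

\end{document}
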